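# A short proof of the measure contraction property for Sasakian manifolds with nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. W. Y. Lee proved that a complete Sasakian manifold with nonnegative Tanaka–Webster Ricci curvature satisfies MCP(0,N) for some N, both for its sub-Riemannian distance and uniformly for the Riemannian approximations of that distance. We prove both statements by inserting the polynomial $3t^2-2t$ into the second variation formula. In dimension $2n+1$ this gives $N=8n-2$. Other test functions give $N=\min\{8n-3,\,2n+33\}$, which is optimal up to a universal additive constant.

## 1. Introduction

Let $(M^{2n+1},\eta,V,J,g)$ be a connected Sasakian manifold with contact form $\eta$, Reeb field $V$, metric $g=\langle\cdot,\cdot\rangle$ and horizontal bundle $H=\ker\eta$. We normalize so that $d\eta(X,Y)=\langle X,JY\rangle$. For $0<\varepsilon<\infty$, let $d_\varepsilon$ be the distance of the Riemannian metric
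$$g_\varepsilon=g|_H\oplus\varepsilon^2\eta^2 .$$
Let $d_\infty$ be the sub-Riemannian distance, the infimum of the lengths of horizontal curves. Let $\mu$ be the volume measure of $g=g_1$. Up to constant factors, $\mu$ is both the Popp measure and the volume of each $g_\varepsilon$.

We assume that $g$ is complete. Completeness is implicit in [L1], and it does not matter which of these distances is used to define it (Section 5.1).

A geodesic space $(M,d)$ with measure $\mu$ satisfies **MCP(0,N)** in the sense of Ohta [O] if the following holds. For every $o\in M$ and every Borel set $A$ with $0<\mu(A)<\infty$, there is a measure $\Pi$ on the constant-speed minimizing geodesics $\gamma:[0,1]\to M$ starting at $o$ such that
$$(\mathrm{ev}_1)_*\Pi=\mu|_A,\qquad (\mathrm{ev}_t)_*\Pi\le t^{-N}\mu\quad(0<t\le1), \tag{1}$$
where $\mathrm{ev}_t(\gamma)=\gamma(t)$. In particular, contracting $A$ towards $o$ along geodesics by the factor $t$ gives a set of measure at least $t^N\mu(A)$. This is the formulation used in [L1].

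**Theorem.** *Let $M^{2n+1}$ be a complete Sasakian manifold with nonnegative Tanaka–Webster Ricci curvature. Then $(M,d_\varepsilon,\mu)$ satisfies $\mathrm{MCP}(0,8n-2)$ for every $\varepsilon\in(0,\infty]$.*

The case $\varepsilon=\infty$ gives Lee's main theorem [L1, Theorem 1.1]. The finite values of $\varepsilon$ give [L1, Theorem 1.2].

### Previous results

Juillet [J] showed that the Heisenberg group satisfies MCP(0,N) exactly when $N\ge 2n+3$. Agrachev–Lee [AL] (for $n=1$) and Lee–Li–Zelenko [LLZ] proved MCP(0,2n+3) for Sasakian manifolds. They assume that the holomorphic sectional curvature and the remaining part of the Ricci curvature are *separately* nonnegative. Under hypotheses of this split type, Lee [L2] and Baudoin–Grong–Kuwada–Thalmaier [BGKT] obtained bounds uniform in $\varepsilon$, the latter by index forms.

Under the Ricci hypothesis alone, volume doubling and the Poincaré inequality were proved in [BBG]. A sub-Laplacian comparison is stated in [CKLT], but the computation there is made along Tanaka–Webster geodesics, and a general minimizer is not of that type.

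The only proof of measure contraction under the Ricci hypothesis that I know is Lee's [L1]. It derives a matrix Riccati equation for the Hessian of the squared distance and expands the solution at a singular endpoint. It then couples the blocks through an auxiliary matrix and compares the result with an explicit matrix solution. The argument is repeated for $g_\varepsilon$, where the comparison solution comes from a third-order equation first solved by computer. The exponent is left unspecified. The sub-Riemannian comparison matrix gives at best $N\approx5+111(n-1)$.

### What is new

The proof and the exponents are new. We use no Riccati equation, asymptotic expansion, model space or regularity theory of $d_\infty$, and one computation serves for both of Lee's theorems.

The idea is as follows. In a suitable frame along a geodesic $\gamma$, the second variation has just one term that grows with $\varepsilon$. For a test field in the direction $J\gamma'$, a vertical correction cancels this term, provided the profile of the field has mean zero. We use *the same* mean-zero profile in all $2n-1$ horizontal directions normal to $\gamma'$. The sectional curvatures then carry the same weight and add up to the Ricci curvature.

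A common mean-zero profile, with fixed endpoints, also underlies the diameter bound of Nitta and Sekiya [NS, N]. Estimating index forms of $g_\varepsilon$ uniformly and then passing to the limit is the strategy of [BGKT]. Section 4 consists of standard arguments, which we include in full.

## 2. The connection

We use the following textbook facts about Sasakian manifolds [B, DT]. The tensor $J$ is skew, $JV=0$, and $J^2=-1$ on $H=V^\perp$. The flow $\Phi_\tau$ of the unit field $V$ preserves $g$ and $\eta$. The Tanaka–Webster connection $\nabla$ satisfies
$$\nabla g=0,\quad\nabla V=0,\quad\nabla J=0,\qquad \operatorname{Tor}(X,Y)=\langle X,JY\rangle V. \tag{2}$$
In particular $\nabla g_\varepsilon=0$. Write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The curvature hypothesis says that $\sum_i\langle R(e_i,X)X,e_i\rangle\ge0$ for $X\in H$, where $(e_i)$ is an orthonormal basis of $H$.

Two consequences of (2) will be needed.

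**(a)** *The tensor $\langle R(\cdot,\cdot)\cdot,\cdot\rangle$ vanishes whenever one of its arguments is $V$.* Indeed, $\nabla \operatorname{Tor}=0$ and $\operatorname{Tor}(\operatorname{Tor}(\cdot,\cdot),\cdot)=0$, so the first Bianchi identity has no torsion terms. Since $\nabla$ is metric, $R$ therefore has all the symmetries of a Riemannian curvature tensor. Finally, $R(\cdot,\cdot)V=0$.

**(b)** *The Laplacian $\Delta_\varepsilon u$ of $g_\varepsilon$ is the $g_\varepsilon$-trace of the Hessian $\nabla^2u$.* Indeed, $\nabla$ preserves the volume, so $\operatorname{div}W=\operatorname{tr}\nabla W+\operatorname{tr}\operatorname{Tor}(W,\cdot)$. The last trace equals $\langle W,JV\rangle=0$.

## 3. The Laplacian estimate

Fix $o\in M$ and $\varepsilon<\infty$. Let $\Omega$ be the complement of the cut locus of $o$ for the complete metric $g_\varepsilon$. The function $u=\frac12d_\varepsilon(o,\cdot)^2$ is smooth on $\Omega$.

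**Proposition.** $\Delta_\varepsilon u\le 8n-2$ *on* $\Omega$.

*Proof.* Let $\gamma:[0,1]\to M$ be the minimizing $g_\varepsilon$-geodesic from $o$ to $x\in\Omega$. Put $b=g_\varepsilon(\gamma',V)$.

**Step 1: variation of the energy.** Given a vector field $Y$ along $\gamma$, write $Y'=\nabla_tY$ and set
$$c(s,t)=\exp^\nabla_{\gamma(t)}(sY(t)),\qquad S=\partial_sc,\qquad T=\partial_tc,\qquad E(s)=\frac12\int_0^1|T|_\varepsilon^2\,dt .$$
Since $\nabla_sS=0$, (2) gives
$$\nabla_sT=\nabla_tS+\langle S,JT\rangle V,\qquad \nabla_s\nabla_sT=R(S,T)S+\langle S,J\nabla_tS\rangle V .$$
As $R$ takes horizontal values, it follows that
$$E'(0)=\int_0^1\Big(g_\varepsilon(Y',\gamma')+b\langle Y,J\gamma'\rangle\Big)dt,$$
$$E''(0)=\int_0^1\Big(\big|Y'+\langle Y,J\gamma'\rangle V\big|_\varepsilon^2+b\langle Y,JY'\rangle-\langle R(Y,\gamma')\gamma',Y\rangle\Big)dt. \tag{3}$$

Because $\gamma$ minimizes, $E'(0)=0$ whenever $Y$ vanishes at both ends. Integrating by parts gives
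$$\nabla_t\gamma'=bJ\gamma' . \tag{4}$$
If we only assume $Y(0)=0$, then $u(c(s,1))\le E(s)$, with equality at $s=0$. The curve $s\mapsto c(s,1)$ is a $\nabla$-geodesic, so
$$\nabla^2u\big(Y(1),Y(1)\big)\le E''(0). \tag{5}$$

**Step 2: a frame.** Transport along $\gamma$ by the equation $e'=bJe$ preserves $g$, commutes with $J$ and fixes $V$. By (4), $\gamma'$ is also transported in this way. Hence there is an orthonormal frame $e_1,\dots,e_{2n}$ of $H$ along $\gamma$ such that
$$e_i'=bJe_i,\qquad e_2=Je_1,\qquad \gamma'-\eta(\gamma')V=ae_1$$
for a constant $a\ge0$. Put $K_i=\langle R(e_i,\gamma')\gamma',e_i\rangle$. By (a) and the curvature hypothesis,
$$K_1=0,\qquad K_2+\dots+K_{2n}\ge0. \tag{6}$$

Take $Y=fe_i+zV$, where $f,z$ are smooth functions with $f(0)=z(0)=0$. Then
$$Y'=f'e_i+bfJe_i+z'V,\qquad \langle Y,J\gamma'\rangle=\delta_{i2}\,af,\qquad b\langle Y,JY'\rangle=-b^2f^2 .$$
The two terms $\pm b^2f^2$ in (3) cancel, and (5) becomes
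$$\boxed{\ \nabla^2u\big(Y(1),Y(1)\big)\le\int_0^1\Big(f'^2-K_if^2+\varepsilon^2\big(z'+\delta_{i2}\,af\big)^2\Big)dt.\ } \tag{7}$$

**Step 3: test fields.** Let $p(t)=3t^2-2t$, so that $p(0)=0$, $p(1)=1$ and $\int_0^1p'^2\,dt=4$. Apply (7) to the following fields.

| $Y$ | $Y(1)$ | right side of (7) |
|---|---|---|
| $tV/\varepsilon$ | $V/\varepsilon$ | $1$ |
| $te_1$ | $e_1$ | $1$ |
| $pe_2-a(t^3-t^2)V$ | $e_2$ | $4-\int_0^1K_2\,p^2\,dt$ |
| $pe_i$, for $3\le i\le 2n$ | $e_i$ | $4-\int_0^1K_i\,p^2\,dt$ |

The vectors $Y(1)$ form a $g_\varepsilon$-orthonormal basis of $T_xM$. Summing, and using (b) and (6), we get
$$\Delta_\varepsilon u(x)\le 2+4(2n-1)-\int_0^1(K_2+\dots+K_{2n})\,p^2\,dt\le 8n-2. \qquad\blacksquare$$

## 4. Proof of the Theorem

Put $N=8n-2$, and fix $o$ and $A$ as in (1).

### Finite $\varepsilon$

The open set $\Omega$ has full measure. For $x\in\Omega$, let $\gamma_x$ be the minimizing geodesic from $o$ to $x$. For $0<t\le 1$, the map $F_t(x)=\gamma_x(t)$ is a dilation in normal coordinates, so it is a diffeomorphism of $\Omega$ onto an open subset of $\Omega$. It satisfies $F_1=\mathrm{id}$ and $\partial_tF_t=t^{-1}(\operatorname{grad}_\varepsilon u)\circ F_t$. By Liouville's formula and the Proposition,
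$$\partial_t\log\operatorname{Jac}F_t=t^{-1}(\Delta_\varepsilon u)\circ F_t\le N/t .$$
Integrating from $t$ to $1$ gives $\operatorname{Jac}F_t\ge t^N$. Thus the image $\Pi_\varepsilon$ of $\mu|_{A\cap\Omega}$ under $x\mapsto\gamma_x$ satisfies (1).

### The limit $\varepsilon=\infty$

First, $d_\varepsilon\to d_\infty$ uniformly on compact sets. To see this, let $\gamma$ be a minimizing $g_\varepsilon$-geodesic from $x$ to $y$, and put $\tau(t)=\int_0^t\eta(\gamma')$. The curve
$$t\mapsto\Phi_{-\tau(t)}(\gamma(t)) \tag{8}$$
is horizontal and has length at most $d_\varepsilon(x,y)$. Hence
$$0\le d_\infty(x,y)-d_\varepsilon(x,y)\le d_\infty\big(\Phi_{-\tau(1)}(y),y\big),\qquad|\tau(1)|\le d_\infty(x,y)/\varepsilon .$$
The convergence follows because $d_\infty$ is finite and continuous, by the Chow–Rashevskii theorem [M].

Now regard the $\Pi_\varepsilon$, $\varepsilon\ge1$, as measures of mass $\mu(A)$ on $C([0,1],M)$. For a compact set $C\subset M$, let $L=\max_Cd_\infty(o,\cdot)$. Since $d_1\le d_\varepsilon\le d_\infty$, every minimizing $g_\varepsilon$-geodesic from $o$ to a point of $C$ is $L$-Lipschitz for $d_1$. The $L$-Lipschitz curves starting at $o$ form a compact set by the Arzelà–Ascoli theorem, and its complement has $\Pi_\varepsilon$-measure at most $\mu(A\setminus C)$. So the family is tight. By Prokhorov's theorem, $\Pi_{\varepsilon_k}$ converges weakly to a measure $\Pi$ for some sequence $\varepsilon_k\to\infty$.

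Both conditions in (1) pass to weak limits. Each $\gamma\in\operatorname{supp}\Pi$ is, along a subsequence, a uniform limit of minimizing $g_{\varepsilon_k}$-geodesics starting at $o$. By the convergence of the distances,
$$d_\infty(\gamma(s),\gamma(t))=|s-t|\,d_\infty(o,\gamma(1)).$$
So $\Pi$ is concentrated on minimizing $d_\infty$-geodesics starting at $o$. This proves the Theorem. $\blacksquare$

## 5. Complements

### 5.1. The completeness assumption

Each $g_\varepsilon$ is bi-Lipschitz equivalent to $g$. If $g$ is complete, then so is $d_\infty$, since $d_\infty\ge d_1$ and the two distances induce the same topology.

Conversely, suppose $d_\infty$ is complete, so that its closed bounded sets are compact. Choose $\delta>0$ such that $\Phi_\tau(o)$ exists for $|\tau|\le\delta$. Join $o$ to an arbitrary point $y$ by a horizontal curve $\sigma$, of length $L$ say. As long as $\Phi_\tau\circ\sigma$ exists and $|\tau|\le\delta$, it is horizontal of length $L$. It therefore stays in the closed $L$-neighbourhood of $\Phi_{[-\delta,\delta]}(o)$, which is compact. So $\Phi_\tau(y)$ exists for $|\tau|\le\delta$ and all $y$, and $V$ is complete.

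Applying (8) to arbitrary curves now shows that the open $d_1$-ball of radius $r$ about $o$ lies in the compact set $\Phi_{[-r,r]}\big(\overline B_{d_\infty}(o,r)\big)$. Hence $g$ is complete.

### 5.2. Better exponents

Section 4 applies to any bound $\Delta_\varepsilon u\le N$, and other test functions in (7) improve the bound.

**Corollary.** *The Theorem holds with $N=\min\{8n-3,\ 2n+33\}$.*

The Heisenberg group forces $N\ge2n+3$ [J]. So this exponent is sharp for $n=1$, and it is within $30$ of the optimal one for every $n$.

*Proof of the bound $2n+33$.* The function $\varphi(t)=te^{2\pi\sqrt{-1}\,t^2}$ satisfies
$$\int_0^1\varphi\,dt=0,\qquad \varphi(1)=1,\qquad|\varphi|^2=t^2,\qquad|\varphi'|^2=1+16\pi^2t^4.$$
Apply (7) with $i=2$ and $z=-a\int_0^tf$, once for $f=\operatorname{Re}\varphi$ and once for $f=\operatorname{Im}\varphi$. The endpoint values $Y(1)$ are $e_2$ and $0$. Adding the two inequalities gives
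$$\nabla^2u(e_2,e_2)\le1+\frac{16\pi^2}5-\int_0^1K_2\,t^2\,dt .$$
In the other directions use $tV/\varepsilon$ and $te_i$ for $i\ne2$. Every $K_i$ now has the weight $t^2$, so
$$\Delta_\varepsilon u\le2n+1+\frac{16\pi^2}{5}<2n+33.$$

*Proof of the bound $8n-3$.* Put
$$\kappa=\varepsilon a,\qquad\alpha=\frac{3\kappa^2}{12+\kappa^2},\qquad\beta=\frac{6\kappa}{12+\kappa^2},\qquad f_1=t-\alpha t(1-t),\qquad f_2=-\beta t(1-t).$$
Apply (7) to $te_1$ and to all the fields $f_je_i+z_{ij}V$ with $i\ge2$ and $j=1,2$. Here $z_{ij}=0$ for $i\ge3$. The functions $z_{2j}$ are determined by requiring that $z_{2j}'+af_j$ be constant, with $z_{2j}(0)=0$, $z_{21}(1)=0$ and $z_{22}(1)=1/\varepsilon$.

The nonzero endpoint values form a $g_\varepsilon$-orthonormal basis, and each $K_i$ with $i\ge2$ has the weight $f_1^2+f_2^2$. Therefore
$$
\begin{aligned}
\Delta_\varepsilon u&\le1+(2n-1)\Big(1+\frac{\alpha^2+\beta^2}3\Big)+\frac{\kappa^2(3-\alpha)^2}{36}+\Big(1-\frac{\kappa\beta}6\Big)^2\\
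&\le1+(2n-1)\Big(1+\frac{3\kappa^2+12}{\kappa^2+12}\Big)\le8n-3 .
\end{aligned}
$$
For the second inequality we multiplied the last two terms by $2n-1\ge1$ and substituted the values of $\alpha$ and $\beta$. $\blacksquare$
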